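# A direct proof of the Cassani–Zhang theorems on the critical Choquard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassani and Zhang proved that the Choquard equation with a general nonlinearity of upper critical growth has a ground state. We prove this by minimizing a Hilbert norm under one inequality constraint. The proof uses no Palais–Smale sequences, approximating problems or symmetrization. The same argument, with one deformation, gives their theorem on semiclassical states without truncation or penalization.

## 1. Introduction

Let $N\ge3$, $(N-4)_+<\alpha<N$ and $p=\frac{N+\alpha}{N-2}$. Let $I_\alpha$ be the Riesz kernel, a positive multiple of $|x|^{\alpha-N}$. Assume that $f\in C([0,\infty))$ satisfies:

- **(F1)** $f(t)/t\to0$ as $t\to0^+$;
- **(F2)** $f(t)/t^{p-1}\to1$ as $t\to\infty$;
- **(F3)** $f(t)\ge t^{p-1}+\mu t^{q-1}$ for $t>0$, where $\mu>0$, $2<q<p$, and $q>1+\alpha$ if $N=3$.

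Extend $f$ to $\mathbb R$ either as an odd function or by zero, and put $F(t)=\int_0^tf$. A *ground state* is a solution of least energy among all nonzero solutions in $H^1=H^1(\mathbb R^N)$.

**Theorem 1.** *For every $a>0$, the equation*
$$-\Delta u+au=(I_\alpha*F(u))f(u)\tag{1}$$
*has a positive ground state. The set of ground states is compact in $H^1$ up to translations.*

**Theorem 2.** *Let $V\in C(\mathbb R^N)$ with $\inf V>0$. Let $O$ be a bounded domain with $m:=\inf_OV<\min_{\partial O}V$, and put $\mathcal M=\{x\in O:V(x)=m\}$. For small $\varepsilon>0$, the equation*
$$-\varepsilon^2\Delta v+Vv=\varepsilon^{-\alpha}(I_\alpha*F(v))f(v)\tag{2}$$
*has a positive solution $v_\varepsilon$, with a maximum point $x_\varepsilon\in O$, such that:*

1. *$\operatorname{dist}(x_\varepsilon,\mathcal M)\to0$ as $\varepsilon\to0$;*
2. *every sequence $\varepsilon\to0$ has a subsequence along which $v_\varepsilon(\varepsilon\,\cdot+x_\varepsilon)$ converges, uniformly and in $H^1$, to a positive ground state of (1) with $a=m$;*
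3. *$v_\varepsilon(x)\le Ce^{-\kappa|x-x_\varepsilon|/\varepsilon}$, with $C,\kappa>0$ independent of $\varepsilon$.*

These statements contain Theorems 1.1 and 1.2 of Cassani and Zhang [CZ], who assume $q>\max\{1+\frac{\alpha}{N-2},\frac{N+\alpha}{2(N-2)}\}$ in every dimension.

### Previous proofs

For subcritical $f$, ground states were found by Moroz and Van Schaftingen [MV]. Tang and Chen [TC] recovered that result by minimizing on the Pohozaev manifold.

In the critical case, [CZ] uses Jeanjean's monotonicity trick, a splitting lemma for the derivative of the energy, and a decomposition of Palais–Smale sequences. The simplest later approach that I know is that of Li and Ma [LM1, LM2]. They take radial ground states of subcritical problems, compare the Pohozaev levels, and pass to the critical limit. This rests on the subcritical existence and symmetry theory. Ranges of $q$ wider than that of [CZ] are already known for related nonlinearities; see [LMW] and its references.

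Theorem 2 is proved in [CZ] by truncating $f$ and quoting the subcritical theorem of Yang, Zhang and Zhang [YZZ]. That theorem uses the penalization method of Byeon and Jeanjean [BJ]. For subcritical $f$ and bounded $V$, Cingolani and Tanaka [CT] replace penalization by a centre of mass and an additional deformation of the tails.

### What is new

The contribution is the proof, which is simpler in three respects.

- **Existence (§2).** We minimize directly at the critical exponent. Compactness needs one weak limit and a splitting of the energy only, not of its derivative. One test function estimate covers all dimensions. No subcritical theorem is used.
- **The Pohozaev identity (§3).** We prove it rather than quote it. Because $p>2$, the classical Brezis–Kato iteration [BK] can replace the nonlocal regularity theory of [MV, LM2]. The identity is then the chain rule.
- **Concentration (§4).** The same splitting makes the original energy weakly lower semicontinuous near the ground states. This removes the truncation, the penalization, the centre of mass and the tail deformation. The potential may be unbounded.

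Theorem 1 needs only §§2–3.

Several ideas are borrowed. Relaxing a constraint to an inequality is familiar for local equations; see for example [IMN]. The splitting argument goes back to Brezis and Lieb [BL], and the comparison with a bubble to Brezis and Nirenberg [BN]. Removing a constraint by scaling is also standard; see [MZ] for a recent abstract version. The local deformation in §4 follows [BJ].

### Tools and notation

Put $s=\frac{2N}{N+\alpha}$, $2^*=\frac{2N}{N-2}$ and $\langle g,h\rangle=\int(I_\alpha*g)h$. The assumption on $\alpha$ gives $p>2$ and $2<2s<ps=2^*$. Besides basic functional analysis and linear elliptic theory, we use three textbook results.

- **Hardy–Littlewood–Sobolev (HLS)** [LL, Theorem 4.3]. We have $|\langle g,h\rangle|\le C\|g\|_s\|h\|_s$. The best constant is attained at $g=h=(1+|x|^2)^{-(N+\alpha)/2}$.
- **Sobolev** [LL, Theorem 8.3]. We have $\|u\|_{2^*}\le C\|\nabla u\|_2$. The best constant is attained at $(1+|x|^2)^{-(N-2)/2}$.
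- **Lions' lemma** [W, Lemma 1.21]. A bounded sequence in $H^1$ that does not tend to $0$ in $L^{2s}$ has a subsequence which, after translations, has a nonzero weak limit.

Write $\|\cdot\|$ for the $H^1$ norm. For a continuous potential $W$ with $\inf W>0$, set
$$A(u)=\int|\nabla u|^2,\qquad Q_W(u)=\int Wu^2,\qquad D(u)=\langle F(u),F(u)\rangle .$$
We have $F\ge0$ and $|f(t)|\le C(|t|+|t|^{p-1})$. Thus $u\mapsto F(u)$ is $C^1$ from $H^1$ to $L^s$. Hence $D$ is $C^1$ and $0\le D(u)\le C(\|u\|^4+\|u\|^{2p})$.

The energy $L_W=\frac12(A+Q_W-D)$ is defined on $H_W=\{u\in H^1:Q_W(u)<\infty\}$. This space has norm $(A+Q_W)^{1/2}$, and $C_c^\infty$ is dense in it. Split the energy as $L_W=E_W+P_W$, where
$$E_W=\frac{(\alpha+2)A+\alpha Q_W}{2(N+\alpha)},\qquad P_W=\frac12\Big(\frac Ap+\frac{N}{N+\alpha}Q_W-D\Big).$$
For a constant $a>0$, $E_a$ is the square of an equivalent Hilbert norm on $H^1$. The dilations $T_tu=u(\cdot/t)$ satisfy
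$$\begin{gathered}2L_a(T_tu)=t^{N-2}A(u)+t^NQ_a(u)-t^{N+\alpha}D(u),\\ t\,\tfrac{d}{dt}L_a(T_tu)=(N+\alpha)P_a(T_tu).\end{gathered}\tag{3}$$
It follows that
$$\tfrac d{dt}\big[t^{-N-\alpha}P_a(T_tu)\big]<0\qquad\text{for }u\ne0.\tag{4}$$

## 2. Ground states

Consider the problem
$$c_a=\inf\{E_a(u):u\in H^1\setminus\{0\},\ P_a(u)\le0\}.$$
An admissible $u$ satisfies $\|u\|^2\le CD(u)\le C(\|u\|^4+\|u\|^{2p})$. So $\|u\|$ and $D(u)$ are bounded away from zero on the admissible set, and $c_a>0$. By definition,
$$E_a(v)<c_a\quad\Longrightarrow\quad P_a(v)\ge0.\tag{5}$$

**Lemma 1.** *If $u_n\to u$ weakly in $H^1$ and a.e., then $D(u_n)=D(u)+D(u_n-u)+o(1)$. The same holds for $E_a$ and $P_a$.*

*Proof.* Let $g_n=F(u_n)-F(u_n-u)$ and $z_n=|u_n|+|u|$. Then $g_n\to F(u)$ a.e. and $|g_n|\le C(z_n+z_n^{p-1})|u|$. By Hölder's inequality, for every measurable set $\Omega$,
$$\|g_n\|_{L^s(\Omega)}\le C\big(\|u\|_{L^{2s}(\Omega)}+\|u\|_{L^{ps}(\Omega)}\big).$$
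Vitali's theorem gives $g_n\to F(u)$ in $L^s$. The sequence $h_n=F(u_n)+F(u_n-u)$ is bounded in $L^s$ and tends to $F(u)$ a.e., hence weakly. So $D(u_n)-D(u_n-u)=\langle g_n,h_n\rangle\to D(u)$. The quadratic terms split by weak convergence. ∎

Let $D_*(u)=p^{-2}\langle|u|^p,|u|^p\rangle$. Choose $k>0$ so that $\omega=k(1+|x|^2)^{-(N-2)/2}$ satisfies $pD_*(\omega)=A(\omega)=:A_*$. Since $\omega$ is extremal for the Sobolev inequality and $\omega^p$ is extremal for HLS,
$$pD_*(u)\le A_*\big(A(u)/A_*\big)^p\qquad(u\in H^1).\tag{6}$$

**Lemma 2.** *We have $c_a<c_*:=\frac{\alpha+2}{2(N+\alpha)}A_*$.*

*Proof.* Put $\sigma=(N-2)(p-q)/2$. Since $q>2$ and $\alpha<N$, we have $\sigma<2$. If $N=3$, then $q>1+\alpha$ gives $\sigma<1$. So we can fix
$$\sigma<\tau<\theta<\min\{2,N-2\}.$$
For small $\lambda>0$, let
$$\omega_\lambda=\lambda^{-(N-2)/2}\omega(\cdot/\lambda),\qquad z=\big(\omega_\lambda-k\lambda^{(N-2)/2}\big)_+,\qquad w=(1-\lambda^\tau)z.$$
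Passing from $\omega$ to $\omega_\lambda$ preserves $A$, $D_*$ and the $L^{2^*}$ norm. The function $z$ vanishes outside the unit ball. Since $\theta<N-2$, we have $\omega_\lambda^2\le k^2\lambda^\theta|x|^{-(N-2+\theta)}$, which is integrable on that ball because $\theta<2$. Thus
$$A(z)\le A_*,\qquad Q_a(z)\le C\lambda^\theta.$$
Next, $\omega^{p-1}\in L^s$ because $\alpha>N-4$. Therefore
$$\|\omega_\lambda^p-z^p\|_s\le pk\lambda^{(N-2)/2}\|\omega_\lambda^{p-1}\|_s=C\lambda^{N-2},$$
and HLS gives $D_*(w)\ge A_*/p-C\lambda^\tau$. Finally, $w\ge C^{-1}\lambda^{-(N-2)/2}$ on the ball $B_\lambda$, so
$$\langle w^p,w^q\rangle\ge C^{-1}\lambda^{N+\alpha-(N-2)(p+q)/2}=C^{-1}\lambda^\sigma.$$
By (F3), $D(w)\ge D_*(w)+\frac{2\mu}{pq}\langle w^p,w^q\rangle$. Hence, for small $\lambda$,
$$P_a(w)\le C\lambda^\tau-C^{-1}\lambda^\sigma<0,\qquad E_a(w)\le(1-\lambda^\tau)c_*+C\lambda^\theta<c_*.\qquad∎$$

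**Lemma 3.** *Every minimizing sequence $(u_n)$ for $c_a$ has a subsequence which, after translations, converges in $H^1$ to a minimizer.*

*Proof.* The sequence is bounded, and we may assume $A(u_n)\to\ell$. Suppose that $u_n\to0$ in $L^{2s}$. For each $\eta>0$ we have $F(t)\le(1+\eta)|t|^p/p+C_\eta t^2$. So HLS and (6) give
$$\limsup pD(u_n)\le A_*(\ell/A_*)^p.$$
Since $D(u_n)$ is bounded away from zero, $\ell>0$. Since $A(u_n)\le pD(u_n)$, it follows that $\ell\ge A_*$. Then $c_a\ge c_*$, contrary to Lemma 2.

By Lions' lemma we may therefore assume, after translations, that $u_n\to u\ne0$ weakly and a.e. Lemma 1 gives
$$E_a(u_n-u)\to c_a-E_a(u)<c_a.$$
By (5), $P_a(u_n-u)\ge0$ for large $n$. Lemma 1 now gives $P_a(u)\le0$. Hence $E_a(u)\ge c_a$, and so $E_a(u_n-u)\to0$. ∎

**Proof of Theorem 1.** Let $u$ be a minimizer. Then $P_a(u)=0$, since otherwise $(1-\eta)u$ would be a better competitor for small $\eta>0$.

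Fix $\varphi\in H^1$. By (3), the values of $L_a$ and $P_a$ at $T_t(u+\xi\varphi)$ are $C^1$ functions of the two real variables $t,\xi$. By (4) and the implicit function theorem, there is a $C^1$ function $t(\xi)$ with $t(0)=1$ and $P_a(T_{t(\xi)}(u+\xi\varphi))=0$ for small $\xi$. Along this curve $L_a=E_a\ge c_a$, with equality at $\xi=0$. Differentiating there gives
$$0=L_a'(u)\varphi+(N+\alpha)P_a(u)\,t'(0)=L_a'(u)\varphi.$$
So $u$ solves (1) and has energy $c_a$.

Every nonzero solution $v$ satisfies the Pohozaev identity $P_a(v)=0$, which is proved independently in §3. Hence $L_a(v)=E_a(v)\ge c_a$. The ground states are therefore exactly the minimizers, and Lemma 3 gives their existence and compactness.

Since $F(u)\le F(|u|)$, the function $|u|$ is also a minimizer. It is positive by the strong maximum principle. ∎

## 3. Decay and the Pohozaev identity

The Pohozaev identity is due to [MV, Theorem 3]. Our proof uses the next lemma for a single function. The uniform version has the same proof and is used in §4.

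**Lemma 4.** *Let $b>0$, let $\kappa=\sqrt{b/2}$, and let $\mathcal K\subset H^1$ be compact. There is a constant $C$ such that, whenever $u\in\mathcal K$ is a critical point of $L_W$ for some continuous $W\ge b$,*
$$I_\alpha*F(u)\le C,\qquad|u(x)|\le Ce^{-\kappa|x|}.$$

*Proof.* All bounds and limits below are uniform in $u$ and $W$. Put $K=I_\alpha*F(u)$. Then $-\Delta u+Wu=hu$, where $h=Kf(u)/u$, with $h=0$ where $u=0$. We have
$$0\le h\le C(K+K|u|^{p-2}).$$
By HLS, $K$ ranges in a compact subset of $L^{2N/(N-\alpha)}$, and $\frac{2N}{N-\alpha}>\frac N2$. Since $\frac{N-\alpha}{2N}+\frac{p-2}{2^*}=\frac2N$, the function $K|u|^{p-2}$ ranges in a compact subset of $L^{N/2}$. Hence $\|(h-M)_+\|_{N/2}\to0$ as $M\to\infty$.

For $j,\Lambda>0$, test the equation with $u\min(|u|,\Lambda)^{2j}$. With $v=u\min(|u|,\Lambda)^j$, this gives
$$\|\nabla v\|_2^2\le(1+j)\int hv^2\le(1+j)\big(M\|v\|_2^2+\|(h-M)_+\|_{N/2}\|v\|_{2^*}^2\big).$$
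For large $M=M(j)$, the Sobolev inequality absorbs the last term. Letting $\Lambda\to\infty$, we see that a bound for $u$ in $L^{2(1+j)}$ gives one in $L^{2^*(1+j)}$. So $u$ is bounded in $L^r$ for each $2\le r<\infty$. Then $F(u)$ is bounded in $L^r$ for each $1\le r<\infty$. Splitting $I_\alpha$ at $|x|=1$ shows that $K\le C$.

Thus $g=Kf(u)$ satisfies $|g|\le C(|u|+|u|^{p-1})$ and is bounded in $L^2\cap L^N$. By compactness of $\mathcal K$ in $L^2$ and interpolation, $\|g\|_{L^N(|x|>R)}\to0$ as $R\to\infty$. Let $G\in L^{N/(N-1)}$ be the fundamental solution of $-\Delta+b$, and put $z=G*|g|\in H^2$. Testing the equations for $u$ and $z$ with $(\pm u-z)_+$ gives $|u|\le z$. So $u$ is bounded and tends to $0$ at infinity.

By (F1), there is now an $R$ such that $W-h\ge\kappa^2$ for $|x|\ge R$. Choose $C$ so that $\bar z=Ce^{-\kappa|x|}\ge|u|$ on $B_R$. Since $-\Delta\bar z+\kappa^2\bar z\ge0$, testing with $(\pm u-\bar z)_+$ gives $|u|\le\bar z$. ∎

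**Lemma 5.** *Every solution $u\in H^1$ of (1) satisfies $P_a(u)=0$.*

*Proof.* By Lemma 4, both $u$ and $g=(-\Delta+a)u$ decay exponentially. Hence $x_iu\in L^2$ and $(-\Delta+a)(x_iu)=x_ig-2\partial_iu\in L^2$. The Fourier transform gives $x_iu\in H^2$, so $x\cdot\nabla u\in H^1$. Therefore $t\mapsto T_tu$ is differentiable in $H^1$, with derivative $-x\cdot\nabla u$ at $t=1$. By (3) and the chain rule,
$$(N+\alpha)P_a(u)=-L_a'(u)(x\cdot\nabla u)=0.\qquad∎$$

This completes the proof of Theorem 1.

## 4. Semiclassical states

Extend $f$ by zero. The positive ground states are the same for both extensions, since $c_a$ can be computed on nonnegative functions. Translate so that $0\in\mathcal M$. Put $b=\inf V$, and use the norm $\|u\|^2=A(u)+Q_b(u)$ on $H^1$.

We write $L_\varepsilon,P_\varepsilon,H_\varepsilon$ for the objects associated with $W=V(\varepsilon\,\cdot)$. The norm of $H_\varepsilon$ satisfies $\|\cdot\|_\varepsilon\ge\|\cdot\|$. If $u$ is a critical point of $L_\varepsilon$, then $u(\cdot/\varepsilon)$ solves (2).

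Let $S$ be the set of ground states $U$ for $a=m$ such that $y\mapsto\int_{B_1(y)}U^2$ is largest at $y=0$. Every ground state has a translate in $S$. The set $S$ is compact: it is closed, and for a sequence in $S$ the normalization forces the translations in Lemma 3 to be bounded.

By (5), we can fix $0<\rho<\min_S\|U\|$ such that
$$P_b(v)\ge0\qquad\text{whenever }\|v\|\le3\rho.\tag{7}$$
Let $d_\varepsilon(u)$ be the $H^1$ distance from $u$ to the compact set $\{U(\cdot-y):U\in S,\ \varepsilon y\in\overline O\}$. We work in
$$\mathcal N_\varepsilon=\{u\in H_\varepsilon:d_\varepsilon(u)\le\rho\},$$
which does not contain $0$.

**Lemma 6.** *Let $W_n\ge b$ be continuous, with $W_n\to W$ locally uniformly. Suppose that $L_{W_n}(w_n)$ is bounded above and that $\|w_n-\zeta_n\|\le\rho$, where $\zeta_n\to\zeta$ in $H^1$. Then a subsequence of $(w_n)$ converges weakly in $H^1$ to some $w\in H_W$ with $\|w-\zeta\|\le\rho$, and*
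$$P_{W_n}(w_n)\ge P_W(w)+o(1),\qquad E_{W_n}(w_n)\ge E_W(w)+E_b(w_n-w)+o(1).$$
*If also $\|L_{W_n}'(w_n)\|\to0$, then $L_W'(w)=0$.*

*Proof.* Both $\|w_n\|$ and $Q_{W_n}(w_n)$ are bounded. Pass to a subsequence with $w_n\to w$ weakly and a.e. Then $\|w-\zeta\|\le\rho$, so $\|w_n-w\|\le3\rho$ for large $n$. Apply Fatou's lemma to $(W_n-b)w_n^2$ and Lemma 1 to $P_b$ and $E_b$. Together with (7), this gives $w\in H_W$ and both inequalities.

For the last claim, let $\varphi\in C_c^\infty$. We have $F(w_n)\rightharpoonup F(w)$ in $L^s$. Also $f(w_n)\varphi\to f(w)\varphi$ in $L^s$ by Rellich's theorem, since $(p-1)s<2^*$. Hence $L_W'(w)\varphi=\lim L_{W_n}'(w_n)\varphi=0$. ∎

**Lemma 7.** *Let $\varepsilon_n\to0$ and $u_n\in\mathcal N_{\varepsilon_n}$, with $\limsup L_{\varepsilon_n}(u_n)\le c_m$. Suppose that either $P_{\varepsilon_n}(u_n)=0$ for all $n$, or $\|L_{\varepsilon_n}'(u_n)\|\to0$. Then, along a subsequence, $L_{\varepsilon_n}(u_n)\to c_m$ and there are points $y_n$ with*
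$$\varepsilon_ny_n\to x_0\in\mathcal M,\qquad u_n(\cdot+y_n)\to U\in S\quad\text{in }H^1.$$
*In particular, $d_{\varepsilon_n}(u_n)\to0$ along this subsequence.*

*Proof.* Choose $U_n\in S$ and $y_n\in\varepsilon_n^{-1}\overline O$ such that $w_n=u_n(\cdot+y_n)$ satisfies $\|w_n-U_n\|\le\rho$. We may assume that $(U_n)$ converges and that $\varepsilon_ny_n\to x_0\in\overline O$. Apply Lemma 6 with $W_n=V(\varepsilon_n(\cdot+y_n))$, which tends to the constant $a=V(x_0)\ge m$. The weak limit $w$ is nonzero by the choice of $\rho$.

Under either hypothesis, $P_a(w)\le0$ and $P_{W_n}(w_n)\ge o(1)$. Under the first, this is immediate from Lemma 6. Under the second, $w$ solves (1), so $P_a(w)=0$ by Lemma 5. Hence $P_m(w)\le P_a(w)\le0$, and
$$c_m\ge\limsup L_{W_n}(w_n)\ge\liminf L_{W_n}(w_n)\ge E_a(w)\ge E_m(w)\ge c_m.$$
Equality holds throughout. So $a=m$, which means $x_0\in\mathcal M$, and $w$ is a ground state. The second inequality of Lemma 6 then gives $E_b(w_n-w)\to0$.

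Adding a fixed vector to $y_n$, we arrange that $w\in S$. Since $x_0\in O$ and $O$ is open, $\varepsilon_ny_n\in O$ for large $n$. Hence $d_{\varepsilon_n}(u_n)\to0$. ∎

Arguing by contradiction, we obtain two consequences of Lemma 7.

- **(a)** There is $\nu>0$ such that, for all small $\varepsilon$, we have $\|L_\varepsilon'(u)\|\ge\nu$ whenever $\rho/2\le d_\varepsilon(u)\le\rho$ and $L_\varepsilon(u)\le c_m+\nu$.
- **(b)** Given $\delta>0$, for all small $\varepsilon$ the functional $P_\varepsilon$ has no zero in $\mathcal N_\varepsilon\cap\{L_\varepsilon\le c_m-\delta/2\}$.

**Lemma 8.** *Given $\delta>0$, for all small $\varepsilon$ the functional $L_\varepsilon$ has a critical point in $\Sigma=\mathcal N_\varepsilon\cap\{L_\varepsilon\le c_m+\delta\}$.*

*Proof.* Fix $U\in S$ and $t_-<1<t_+$ such that $\|T_tU-U\|<\rho/2$ on $[t_-,t_+]$. By (3) and (4), $P_m(T_tU)$ has the sign of $1-t$, and $L_m(T_tU)<c_m$ for $t\ne1$. Decreasing $\delta$, we may assume that $\delta<\min\{\nu,\nu\rho/8\}$ and $L_m(T_{t_\pm}U)<c_m-\delta$.

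Take $\varphi\in C_c^\infty$ close to $U$ in $H^1$, and put $\gamma(t)=T_t\varphi$ for $t\in[t_-,t_+]$. Since $V(\varepsilon\,\cdot)\to m$ locally uniformly, for small $\varepsilon$ we have
$$d_\varepsilon(\gamma(t))<\rho/2,\qquad L_\varepsilon(\gamma(t))<c_m+\delta,$$
$$L_\varepsilon(\gamma(t_\pm))<c_m-\delta,\qquad P_\varepsilon(\gamma(t_-))>0>P_\varepsilon(\gamma(t_+)).$$

Fix such an $\varepsilon$, for which (a) and (b) also hold, and suppose that $\Sigma$ contains no critical point. Then $\nu_\varepsilon:=\inf_\Sigma\|L_\varepsilon'\|>0$, since otherwise Lemma 6 with $W_n=V(\varepsilon\,\cdot)$ would produce one. A partition of unity gives a locally Lipschitz vector field $Y$ on $\{L_\varepsilon'\ne0\}$ with $\|Y\|_\varepsilon\le1$ and $L_\varepsilon'(u)Y(u)\ge\frac12\|L_\varepsilon'(u)\|$. Move each $\gamma(t)$ by the flow
$$\dot\eta=-e(\eta)Y(\eta),\qquad e=(L_\varepsilon-c_m+\delta)_+ .$$

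Points with $e=0$, including the endpoints of $\gamma$, are stationary. So each orbit loses less than $2\delta$ of energy. By (a), passing from $d_\varepsilon=\rho/2$ to $d_\varepsilon=\rho$ would cost at least $\nu\rho/4>2\delta$. The orbits therefore stay in the closed set $\Sigma$. Their speed is bounded, so they exist for all positive times.

Along each orbit, $\dot e\le-\nu_\varepsilon e/2$. At a sufficiently large time we thus obtain a path in $\mathcal N_\varepsilon\cap\{L_\varepsilon\le c_m-\delta/2\}$ with the same endpoints as $\gamma$. The functional $P_\varepsilon$ changes sign along this path, contradicting (b). ∎

**Proof of Theorem 2.** The energy is bounded below on $\mathcal N_\varepsilon$. For small $\varepsilon$, choose a critical point $u_\varepsilon\in\mathcal N_\varepsilon$ whose energy is within $\varepsilon$ of the infimum over all such critical points. Lemma 8 shows that this is possible and that $\limsup L_\varepsilon(u_\varepsilon)\le c_m$.

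Testing with the negative part gives $u_\varepsilon\ge0$. By Lemma 4, interior regularity and the strong maximum principle, $u_\varepsilon$ is continuous and positive, and attains its maximum at some point $z_\varepsilon$. Put $v_\varepsilon=u_\varepsilon(\cdot/\varepsilon)$ and $x_\varepsilon=\varepsilon z_\varepsilon$.

Let $\varepsilon_n\to0$. By Lemma 7, along a subsequence, $w_n=u_{\varepsilon_n}(\cdot+y_n)\to U\in S$ in $H^1$ and $\varepsilon_ny_n\to x_0\in\mathcal M$. Apply Lemma 4 to the compact set $\{w_n\}\cup\{U\}$. It gives $w_n\le Ce^{-\kappa|x|}$ and, through the equation, a uniform bound for $\Delta w_n$ on each ball. Interior gradient estimates and the decay now imply that $w_n\to U$ uniformly.

The maximum points $z_{\varepsilon_n}-y_n$ of $w_n$ are therefore bounded, and we may assume that they converge to some $z$. Then
$$x_{\varepsilon_n}\to x_0,\qquad u_{\varepsilon_n}(x+z_{\varepsilon_n})\le C'e^{-\kappa|x|},$$
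and $u_{\varepsilon_n}(\cdot+z_{\varepsilon_n})\to U(\cdot+z)$ uniformly and in $H^1$. This proves assertion 2. The sequence $(\varepsilon_n)$ was arbitrary, and $\kappa=\sqrt{b/2}$ does not depend on it. So assertions 1 and 3 hold, and $x_\varepsilon\in O$ for all small $\varepsilon$. ∎
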